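# The minimax rate of sliced inverse regression with growing structural dimension and number of slices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constants, the minimax risk of estimating the $d$-dimensional central space of a Gaussian multiple-index model whose inverse regression curve is resolved by $K$ slices and has signal strength $\lambda$. With $s$ active predictors among $p$, and $n\gtrsim K\log K$ observations, the risk is

$$
d\wedge\Big\{\big(sd+s\log\tfrac{ep}{s}\big)\Big(\frac1{n\lambda}+\frac{K}{(n\lambda)^2}\Big)\Big\}.
$$

We also treat weak $\ell_q$ sparsity. The covariance may be unknown, and the signal eigenvalues need not be comparable. The lower bound holds up to a constant multiple of the largest possible $\lambda$. For growing $d$, the first term was previously known to be necessary only when $\lambda\lesssim d^{-8.1}$. The second term is new for this model.

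## 1. Setting and results

### 1.1 The model

We observe $n$ independent copies of $(X,Y)$, where

$$
X\sim N(0,\Sigma),\qquad Y=f(B^\top X,\epsilon),\qquad B\in\mathbb R^{p\times d},\quad B^\top\Sigma B=I_d .
$$

The noise $\epsilon\sim N(0,1)$ is independent of $X$, and $Y$ is real with no atoms. The parameters $f,B,\Sigma$ are unknown. The target is $\mathcal S=\operatorname{col}B$. Put

$$
Z=B^\top X,\qquad m(y)=\mathbb E[Z\mid Y=y],\qquad \Lambda=\operatorname{Cov}m(Y).
$$

Fix $M\ge1$, $q\in[0,2)$, $\gamma\in(0,1)$, $\tau>1+\gamma$ and $\kappa>1$. Positive constants $c,C,c_0,C_0,\dots$ depend only on these numbers.

For integers $K\ge1$ and $2d\le s\le p$, and for $\lambda\in(0,1]$, let $\mathfrak M$ be the class of models satisfying the following conditions.

1. $M^{-1}I\preceq\Sigma\preceq MI$ and $\Lambda\succeq\lambda I_d$.
2. The row norms $v_1\ge\dots\ge v_p$ of an orthonormal basis matrix of $\mathcal S$ satisfy $jv_j^q\le s$ for all $j$. For $q=0$, this means that at most $s$ rows are nonzero. For $s=p$, it is no restriction.
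3. For every *balanced* partition of $\mathbb R$ into intervals $I_1,\dots,I_K$, meaning $|K\,\mathbb P(Y\in I_h)-1|\le\gamma$ for all $h$,
$$
\frac1K\sum_{h=1}^K\operatorname{Cov}\big(m(Y)\mid Y\in I_h\big)\preceq\frac{\Lambda}{\tau}.\tag{$S_K$}
$$

Condition $(S_K)$ follows from the weak $(K,\tau)$-sliced stability of [2]. For suitable $\gamma$, it also follows from the sliced stability of [1] once $K\ge(\tau\gamma_3)^{1/\vartheta}$, in the notation of that paper.

Write $P_{\mathcal U}$ for the orthogonal projection onto $\mathcal U$. The minimax risk is

$$
\mathcal R=\inf_{\widehat P}\sup_{\mathfrak M}\mathbb E\|\widehat P-P_{\mathcal S}\|_F^2 .
$$

### 1.2 Previous results

Lin, Li, Huang and Liu [1, Theorem 2] proved the upper bound $k(d+\log(ep/k))/(n\lambda)$ for $\Sigma=I$, where $k$ is the effective sparsity. They use of order $d$ slices. They assume that $\Lambda\preceq\kappa\lambda I$, that $d^2\le k$, that $n\lambda\le e^p$, and that the bound is small. They proved optimality for $d=1$ and for fixed $(d,\lambda)$. Their 2017 preprint treats bounded $d$ with varying $\lambda$ under a conjecture. The journal version allows some other covariances. Tan, Shi and Yu [3] obtained optimal rates for sparse sliced inverse regression (SIR) with bounded $d$.

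The strongest results I know for growing $d$ are due to Huang, Tian and Lin [2]. They prove the lower bound $dp/(n\lambda)$, and a sparse analogue, when $\lambda\lesssim d^{-8.1}$. They give matching upper bounds under further conditions. Their concentration lemma assumes $\Lambda\preceq\kappa\lambda I$ and is informative when $n\lambda\gtrsim K^2\log(nK)$. They also show that, for $K\asymp d$, the largest possible $\lambda$ is of order $(\log d)/d$. Their lower bound therefore leaves open the range $d^{-8.1}\ll\lambda\lesssim(\log d)/d$.

### 1.3 New results

Define

$$
\psi=\frac1{n\lambda}+\frac K{(n\lambda)^2},\qquad \lambda_*=1\wedge\frac{\log K}{d}.
$$

Let $k$ be the largest integer in $[s,p]$ such that

$$
k\{\psi\,(d+\log(ep/k))\}^{q/2}\le s,\tag{1}
$$

and let $k=s$ if there is none. In particular $k=s$ when $q=0$. Put $N=k(d+\log(ep/k))$.

**Theorem 1.**

**(a)** If $n\ge CK\log(eK)$, then $\mathcal R\le C(d\wedge N\psi)$. For $s=p$, ordinary SIR attains this bound.

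**(b)** If $K\ge C_0d$ and $\lambda\le c_0\lambda_*$, then $\mathcal R\ge c(d\wedge N\psi)$ for every $n\ge1$. This holds already on the subclass where $\Sigma=I$, $\Lambda\preceq\kappa\lambda I$, $m$ is continuous, and $(S_{K'})$ holds for all $K'\ge K$.

**(c)** The class $\mathfrak M$ is empty if $K\le d$ or $\lambda>C\lambda_*$.

Part (c) is essentially the eigenvalue bound of [2]. It shows that the hypotheses of (b) are necessary up to constants.

**Corollary 2.** Suppose $C_0d\le K\le C_1d$, so that $\lambda_*\asymp\log(ed)/d$. For all $\lambda\le c_0\lambda_*$ and all $n\ge1$,

$$
\mathcal R\asymp d\wedge\frac{dk+k\log(ep/k)}{n\lambda}.
$$

Here $k$ may be computed with $1/(n\lambda)$ in place of $\psi$, and the constants also depend on $C_1$.

These results improve the earlier ones in three ways.

- **Range of optimality.** The rate of [1] is optimal for every $d$, up to $\lambda\asymp\log(ed)/d$ instead of $d^{-8.1}$, and for every weak $\ell_q$ ball.
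- **Hypotheses.** The upper bound needs no upper bound on $\Lambda$, none of the side conditions of [1] listed above, and no knowledge of $\Sigma$.
- **Dependence on $K$.** The usual rate is wrong when $K\gg n\lambda$, unless it is already trivial. For example, take $d,p$ fixed, $\lambda=n^{-1/2}$ and $K\asymp n^{3/4}$. The minimax risk is then of order $n^{-1/4}$, not $n^{-1/2}$.

We also disprove the conjecture in [1].

**Proposition 3.** If $Y=F(Z)+\epsilon$, where $F$ is $L$-Lipschitz and $L\le1/2$, then $\lambda_{\min}(\Lambda)\le5(2L^2)^d$.

Conjecture 1 of the 2017 preprint [1] asks for such models with $L\le C\sqrt\lambda$ and $\Lambda\succeq\lambda I$, for arbitrarily small $\lambda$. It is therefore false for every $d\ge2$.

**Scope.** The sparse estimator uses $d,K,k$ and searches over supports, so it is not computationally efficient. I make no optimality claim in the constant-factor windows between (b) and (c). Outside Corollary 2, I make none for $n<CK\log(eK)$.

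**Credit for ideas.** The form of $\psi$, and the use of a Gaussian prior on a nuisance factor, come from matrix denoising [8, 9]. Conditioning on slice boundaries follows [5]. The support selection is in the style of Goldenshluger and Lepski [10]. The block form of the alternatives follows [6, 7]. The random link below is inspired by Wyner's soft covering [11].

**Notation.** The symbol $\|\cdot\|$ denotes the Euclidean or operator norm, and $\langle\cdot,\cdot\rangle$ is the trace inner product. For subspaces of equal dimension,

$$
\operatorname{dist}(\mathcal U,\mathcal U')=\|P_{\mathcal U}-P_{\mathcal U'}\|_F=\sqrt2\,\|(I-P_{\mathcal U})P_{\mathcal U'}\|_F .
$$

For a balanced partition, put $\mu_h=\mathbb E[Z\mid Y\in I_h]$. The law of total covariance and $(S_K)$ give

$$
\frac1K\sum_h\mu_h\mu_h^\top\succeq c_*\Lambda,\qquad c_*=\frac1{1+\gamma}-\frac1\tau>0.\tag{2}
$$

## 2. The upper bound

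### 2.1 The estimator

The loss of any $d$-dimensional estimate is at most $2d$, so assume $N\psi\le d/8$. Then $k\le n/8$.

Discard fewer than $K$ observations so that $n=\ell K$, keeping $k$ unchanged. This at most halves $n$. It changes $\psi$ by a factor of at most four, which we absorb into constants. Now $n\ge4k$ and $\ell\ge C\log(eK)$.

Sort the observations by $Y$ into $K$ slices of size $\ell$. Let $\Pi$ be the projection of $\mathbb R^n$ onto the vectors that are constant on each slice. Let $\mathbf X$ and $\mathbf Z$ have rows $X_i^\top$ and $Z_i^\top$.

For $T\subset\{1,\dots,p\}$, let $\mathbb R^T$ be the corresponding coordinate subspace. Let $\widehat{\mathcal S}_T\subset\mathbb R^T$ be the SIR estimate [4] based on these coordinates. It is spanned by the top $d$ generalized eigenvectors of $(\mathbf X_T^\top\Pi\mathbf X_T,\ \mathbf X_T^\top\mathbf X_T)$. Equivalently,

$$
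\mathbf X\widehat{\mathcal S}_T\ \text{ maximizes }\langle\Pi,P_{\mathcal U}\rangle\text{ over the $d$-dimensional subspaces }\mathcal U\subset\mathbf X\mathbb R^T.\tag{3}
$$

Our estimator is $\widehat{\mathcal S}_{\widehat T}$, where

$$
\widehat T\in\arg\min_{|T|=k}\ \max_{|T'|=k}\operatorname{dist}(\widehat{\mathcal S}_T,\widehat{\mathcal S}_{T\cup T'}).
$$

When $s=p$, this is ordinary SIR.

Let $T^*$ index the $k$ largest rows of an orthonormal basis of $\mathcal S$. Put

$$
\mathcal T=\{T^*\cup T:|T|=k\},\qquad e_*=\max_{T\in\mathcal T}\operatorname{dist}(\widehat{\mathcal S}_T,\mathcal S).
$$

The selection criterion is at most $2e_*$ at $T^*$, and hence also at $\widehat T$. Comparing with $\widehat{\mathcal S}_{\widehat T\cup T^*}$ gives

$$
\operatorname{dist}(\widehat{\mathcal S}_{\widehat T},\mathcal S)\le3e_*.\tag{4}
$$

It remains to prove $\mathbb Ee_*^2\le CN\psi$.

Choose a $d$-dimensional space $\mathcal S^*\subset\mathbb R^{T^*}$ containing the projection of $\mathcal S$ onto $\mathbb R^{T^*}$. Then

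$$
\operatorname{dist}(\mathcal S^*,\mathcal S)^2=2\sum_{j>k}v_j^2\le CN\psi.\tag{5}
$$

Indeed, the sum vanishes if $q=0$ or $k=p$. Otherwise it is at most $Ck(s/(k+1))^{2/q}$, and $k+1$ violates (1).

Let $\Omega$ be the event that the cut points $Y_{(\ell)},\dots,Y_{((K-1)\ell)}$ define a balanced partition. The mass of each interval is distributed as the $\ell$-th or $(\ell+1)$-th order statistic of $n$ uniform variables. Binomial Chernoff bounds give

$$
\mathbb P(\Omega^c)\le2Ke^{-c\ell}\le C/n.\tag{6}
$$

### 2.2 Two matrix facts

For an $n\times r$ matrix $A$ with $r\le n$, write $|A|=(A^\top A)^{1/2}$. Let $\|A\|_\circ^2$ be the sum of the squares of its $2d$ largest singular values, or of all of them if there are fewer. Put

$$
\delta(A,x)=\big\||A|-xI_r\big\|_\circ .
$$

If $A$ has full column rank, its polar factor $\widetilde A=A|A|^{-1}$ has orthonormal columns. We have

$$
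\|A-\widetilde A\|_\circ=\delta(A,1),\qquad|\delta(A,x)-\delta(A',x)|\le\|A-A'\|_\circ\le\|A-A'\|_F.\tag{7}
$$

The second statement is Mirsky's singular value inequality for the unitarily invariant norm $\|\cdot\|_\circ$.

Next let $W$ be an $n\times r$ standard Gaussian matrix, $g\sim N(0,I_n)$, and $A$ a fixed $n\times n$ matrix with $\|A\|\le1$. Gordon's inequality [12] says that the expected smallest and largest singular values of $AW$ are within $\sqrt r$ of $\mathbb E\|Ag\|$. These two singular values and $\|Ag\|$ have variance at most one, by the Gaussian Poincaré inequality. Since $\mathbb E\|Ag\|^2=\|A\|_F^2$,

$$
\mathbb E\,\delta(AW,\|A\|_F)\le C\sqrt{dr}.\tag{8}
$$

### 2.3 The signal in the true directions

Put $\alpha=K/n$, and let $P$ be the projection onto $\operatorname{col}\mathbf Z$. The next lemma retains the noise level $\alpha$ with coefficient exactly one, so that it cancels later.

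**Lemma 4.** There is a random variable $\zeta\ge0$ with $\mathbb E\zeta^2\le Cd^2/n$ such that, on $\Omega$, for all $0\preceq D\preceq P$,

$$
\sqrt{\langle\Pi,D\rangle}\ \ge\ \sqrt{(\alpha+c_1\lambda)\operatorname{tr}D}-\zeta .
$$

*Proof.* Let $\mathcal G$ be generated by the cut points, the indices of the observations attaining them, and all slice labels. Given $\mathcal G$, the pairs $(Z_i,Y_i)$ are independent. An observation in slice $h$ that is not a cut point has the law of $(Z,Y)$ given $Y\in I_h$.

Put $m_i=m(Y_i)$, $\nu_i=\mathbb E[Z_i\mid\mathcal G]=\mathbb E[m_i\mid\mathcal G]$ and $\xi_i=Z_i-\nu_i$. Let $\bar{\mathbf Z}$ and $\Xi$ have rows $\nu_i^\top$ and $\xi_i^\top$. Call a random matrix or scalar $E$ *small* if $\mathbb E\|E\|_F^2\le CKd^2$. Below, $E_1,E_2,E_3$ are small.

*Step 1: fluctuations.* By independence of the observations,

$$
\ell^{-1}\sum_iZ_iZ_i^\top-KI\qquad\text{and}\qquad\ell^{-1}\sum_im_im_i^\top-K\Lambda
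$$

are small. So are their conditional expectations given $\mathcal G$.

Let $Q\preceq\Pi$ be a $\mathcal G$-measurable projection. Then $\Xi^\top Q\Xi-\mathbb E[\Xi^\top Q\Xi\mid\mathcal G]$ and its trace are both small. Indeed, the centered terms indexed by $i\le j$ in its expansion are conditionally uncorrelated. Both conditional second moments are therefore at most

$$
2\sum_{i,j}Q_{ij}^2\,\mathbb E[\|\xi_i\|^2\|\xi_j\|^2\mid\mathcal G]\le2\sum_iQ_{ii}\,\mathbb E[\|\xi_i\|^4\mid\mathcal G].
$$

Now use $Q_{ii}\le1/\ell$ and $\mathbb E\|\xi_i\|^4\le16\,\mathbb E\|Z_i\|^4\le48d^2$.

*Step 2: the noise.* Jensen's inequality gives $\nu_i\nu_i^\top\preceq\mathbb E[m_im_i^\top\mid\mathcal G]$. Hence

$$
\mathbb E[\Xi^\top\Pi\Xi\mid\mathcal G]\succeq\ell^{-1}\sum_i\mathbb E[Z_iZ_i^\top-m_im_i^\top\mid\mathcal G].
$$

By Step 1, $\Xi^\top\Pi\Xi\succeq K(I-\Lambda)+E_1$.

*Step 3: the means.* The sum of the $\nu_i$ over slice $h$ is $(\ell-1)\mu_h+m(Y_{(h\ell)})$ for $h<K$, and is $\ell\mu_K$ for $h=K$. Use $(u+v)(u+v)^\top\succeq uu^\top/2-vv^\top$ and (2). On $\Omega$,

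$$
\bar{\mathbf Z}^\top\Pi\bar{\mathbf Z}\succeq\frac\ell8\sum_h\mu_h\mu_h^\top-\frac1\ell\sum_{i=1}^nm_im_i^\top\succeq\Big(\frac{c_*n}8-K\Big)\Lambda+E_2 .
$$

*Step 4: the cross term.* Let $R\preceq\Pi$ be the projection onto $\operatorname{col}(\Pi\bar{\mathbf Z})$. Then $\sum_iR_{ii}\le d$ and $\sum_iR_{ii}^2\le d/\ell$. We have

$$
\mathbb E[\|R\Xi\|_F^2\mid\mathcal G]\le d^2+\mathbb E\Big[\sum_iR_{ii}(\|Z_i\|^2-d)\,\Big|\,\mathcal G\Big].
$$

By Cauchy–Schwarz, the last term has second moment at most $(d/\ell)(2nd)=2Kd^2$. Step 1 then gives $\|R\Xi\|_F^2\le d^2+E_3$.

*Step 5: conclusion.* Since $\bar{\mathbf Z}^\top\Pi\Xi=(\Pi\bar{\mathbf Z})^\top R\Xi$,

$$
\mathbf Z^\top\Pi\mathbf Z\succeq\tfrac12\bar{\mathbf Z}^\top\Pi\bar{\mathbf Z}-2\,\Xi^\top R\Xi+\Xi^\top\Pi\Xi .
$$

We may assume $\ell\ge48/c_*$. Set $c_1=c_*/32$. If $0\preceq D_0\preceq I_d$ has trace $t$, then $\|D_0\|\le1\wedge\sqrt t$ and $\|D_0\|_F\le\sqrt t$. Steps 2–4 give, on $\Omega$,

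$$
\|\Pi\mathbf ZD_0^{1/2}\|_F^2\ge(K+c_1n\lambda)t-2d^2-\zeta_0\sqrt{Kt}.
$$

Here $\zeta_0=(\|E_1\|_F+\|E_2\|_F+2|E_3|)/\sqrt K$, so $\mathbb E\zeta_0^2\le Cd^2$. It follows that

$$
\|\Pi\mathbf ZD_0^{1/2}\|_F\ge\sqrt{(K+c_1n\lambda)t}-\zeta_0-2d.
$$

Every $0\preceq D\preceq P$ equals $\widetilde{\mathbf Z}D_0\widetilde{\mathbf Z}^\top$ for such a $D_0$, and then $\langle\Pi,D\rangle=\|\Pi\widetilde{\mathbf Z}D_0^{1/2}\|_F^2$. Take $\zeta=(\zeta_0+2d)/\sqrt n+\delta(\mathbf Z/\sqrt n,1)$. The inequality follows from (7). The moment bound follows from (8) and the Poincaré inequality. ∎

### 2.4 The noise in the other directions

For $T\in\mathcal T$, extend $B$ to a $\Sigma$-orthonormal basis $(B,B_T)$ of $\mathcal F_T=\mathcal S+\mathbb R^T$. The matrix $W_T=\mathbf XB_T$ is standard Gaussian, has at most $2k$ columns, and is independent of $(Z_i,Y_i)_{i\le n}$.

Put $G_T=(I-P)W_T/\sqrt n$, and let $O_T$ be its polar factor. The projection onto $\mathbf X\mathcal F_T$ is $P+O_TO_T^\top$. Let $\Gamma$ be an orthonormal basis matrix of $\operatorname{col}((I-P)\Pi P)$. It has at most $d$ columns. Put $A_T=[\mathbf Z,W_T]/\sqrt n$ and

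$$
\eta=\max_{T\in\mathcal T}\Big\{\|\Gamma^\top G_T\|_F+\delta(\Pi G_T,\sqrt\alpha)+\delta(G_T,1)+\delta(A_T,1)\Big\}.
$$

Each of the four terms is an $n^{-1/2}$-Lipschitz function of a standard Gaussian matrix. For the first three, we condition on $(Z_i,Y_i)_{i\le n}$.

Each term has mean at most $C\sqrt{dk/n}$. For the first this is immediate. For the others use (8), noting that $\|\Pi(I-P)\|_F$ and $\|I-P\|_F$ are within $\sqrt d$ of $\sqrt K$ and $\sqrt n$, respectively. Gaussian concentration and $|\mathcal T|\le(ep/k)^k$ now give

$$
\mathbb E\eta^2\le CN/n.\tag{9}
$$

By (7),

$$
\|\Gamma^\top O_T\|_F\le\eta,\qquad\delta(\Pi O_T,\sqrt\alpha)\le\eta.\tag{10}
$$

We also need to compare distances in $\mathbb R^p$ and $\mathbb R^n$. If $Q$ has $d$ orthonormal columns, then

$$
\operatorname{dist}(\operatorname{col}A_TQ,\operatorname{col}\widetilde A_TQ)\le\sqrt2\,\|(A_T-\widetilde A_T)Q\|_F\le\sqrt2\,\eta .
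$$

The matrix $A_T$ represents $\mathbf X/\sqrt n$ in a $\Sigma$-orthonormal basis of $\mathcal F_T$. So, for $d$-dimensional $\mathcal U,\mathcal U'\subset\mathcal F_T$, the distance between $\mathbf X\mathcal U$ and $\mathbf X\mathcal U'$ is within $3\eta$ of the distance between $\Sigma^{1/2}\mathcal U$ and $\Sigma^{1/2}\mathcal U'$.

An invertible map $A$ multiplies $\operatorname{dist}$ by at most its condition number. To see this, write an orthonormal basis of $A\mathcal U'$ as $AQR$, where $Q$ is an orthonormal basis of $\mathcal U'$ and $\|R\|\le\|A^{-1}\|$, and compare it with $AP_{\mathcal U}QR$. Applying this to $\Sigma^{\pm1/2}$ gives

$$
M^{-1}\operatorname{dist}(\mathcal U,\mathcal U')-3\eta\le\operatorname{dist}(\mathbf X\mathcal U,\mathbf X\mathcal U')\le M\operatorname{dist}(\mathcal U,\mathcal U')+3\eta.\tag{11}
$$

### 2.5 Proof of Theorem 1(a)

Work on $\Omega$ and fix $T\in\mathcal T$. Write $O=O_T$ and $\mathcal E=\mathbf X\mathbb R^T$. Let $P_1$ be the projection onto $\mathbf X\widehat{\mathcal S}_T$. Let $P_0$ be the projection onto a $d$-dimensional subspace of $\mathcal E$ containing $P_{\mathcal E}\operatorname{col}\mathbf Z$, so that $P_0P=P_{\mathcal E}P$. Define

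$$
\Delta=P_1-P_0,\qquad u=\tfrac12\|\Delta\|_F^2,\qquad b=\tfrac12\|P_0-P\|_F^2,\qquad D=PP_0(I-P_1)P_0P .
$$

Since $\mathbf X\mathcal S^*\subset\mathcal E$, (5) and (11) give

$$
b=\|(I-P_{\mathcal E})P\|_F^2\le C(N\psi+\eta^2).\tag{12}
$$

The matrix $\Delta=P_{\mathcal E}\Delta P_{\mathcal E}$ has trace zero, rank at most $2d$ and operator norm at most one. Also $\Delta P=\Delta P_0P=-(I-P_1)P_0P$. Therefore

$$
P\Delta P=-D,\qquad P\Delta^2P=D,\qquad0\preceq D\preceq P .
$$

Put $t=\operatorname{tr}D$ and $x=\sqrt{\langle\Pi,D\rangle}=\|\Delta P\Pi\|_F$. Since $t=u-\langle P_0(I-P_1)P_0,I-P\rangle$, we have $u-b\le t\le u$.

By (3), $\langle\Pi-\alpha I,\Delta\rangle\ge0$. Expanding in the blocks $P$ and $OO^\top$ gives

$$
x^2-\alpha t\le2\langle O^\top\Pi P,O^\top\Delta P\rangle+\langle O^\top\Pi O-\alpha I,O^\top\Delta O\rangle .\tag{13}
$$

Because $O^\top\Pi P=O^\top\Gamma\Gamma^\top\Pi P$, the first inner product equals $\langle O^\top\Gamma,O^\top\Delta P\Pi\Gamma\rangle$. By (10), it is at most $\eta x$. This bound involves $x$ itself, which is why no upper bound on $\Lambda$ is needed.

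For the second inner product, put $E=|\Pi O|-\sqrt\alpha I$. Then $O^\top\Pi O-\alpha I=2\sqrt\alpha E+E^2$ and $\|E\|_\circ\le\eta$. Von Neumann's trace inequality bounds the inner product by $2\eta\sqrt{2\alpha u}+\eta^2$. Thus (13) yields

$$
(x-\eta)^2\le\alpha t+2\eta\sqrt{2\alpha u}+2\eta^2.
$$

Put $\bar\eta=\eta+\zeta$ and $y=\sqrt{(\alpha+c_1\lambda)t}$. Lemma 4 gives $(x-\eta)^2\ge(y-\bar\eta)_+^2\ge y^2-2\bar\eta y$. The terms $\alpha t$ cancel, leaving

$$
c_1\lambda(u-b)\le c_1\lambda t\le5\bar\eta\sqrt{(\alpha+c_1\lambda)u}+2\bar\eta^2 .
$$

Since $(\alpha+\lambda)/\lambda^2=n\psi$, it follows that $u\le2b+Cn\psi\bar\eta^2$.

Finally, $\|P_1-P\|_F\le\sqrt{2u}+\sqrt{2b}$. By (11), (12) and $n\psi\ge1$,

$$
e_*^2\le C(N\psi+n\psi\bar\eta^2)\qquad\text{on }\Omega .
$$

Lemma 4 and (9) give $\mathbb E\bar\eta^2\le CN/n$. By (6), the event $\Omega^c$ contributes at most $Cd/n\le CN\psi$ to $\mathbb Ee_*^2$. Together with (4), this proves (a). ∎

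## 3. The lower bound

Take $\Sigma=I$, and set

$$
H=\lfloor K/(5\tau)\rfloor,\qquad a=2(1+\kappa)\lambda .
$$

Choosing $C_0$ large and $c_0$ small makes $d/H$, $a$ and $ad/\log H$ as small as we wish. We use this throughout. Note that $1/\psi\asymp\min\{na,(na)^2/H\}$.

We would like $Z$ to be a Gaussian mixture with $H$ random centers, with the response naming the component. But $Z$ must be exactly Gaussian. We achieve this with one extra response value that absorbs the discrepancy, and we show that this value carries little information.

### 3.1 A random link

For $z,g\in\mathbb R^d$, let $L(z,g)$ be the density at $z$ of $N(\sqrt a\,g,(1-a)I)$ relative to $N(0,I)$. In terms of the orthonormal Hermite polynomials $\mathsf h_\nu$, Mehler's formula [13] reads

$$
L(z,g)=\sum_{\nu\in\mathbb N_0^d}a^{|\nu|/2}\,\mathsf h_\nu(z)\mathsf h_\nu(g).
$$

Thus $L$ is symmetric and has Gaussian mean one in each argument.

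Draw a *codebook* $g_1,\dots,g_H$ of independent $N(0,I_d)$ vectors. Put $L_h(z)=L(z,g_h)$, $\bar L=H^{-1}\sum_hL_h$ and $w=(1-2/\bar L)_+$. Given $Z=z$, draw a label $J\in\{0,\dots,H\}$ with probabilities

$$
\varphi_h(z)=\frac{L_h(z)(1-w(z))}{4H}\quad(h\ge1),\qquad\varphi_0(z)=1-\frac{\bar L(z)\wedge2}{4}\ \ge\frac12 .
$$

Let $Y$ be $2J$ plus an independent uniform variable on $(0,1)$. The conditional quantile transform represents this as $Y=f(Z,\epsilon)$. Observing $(X,Y)$ is statistically equivalent to observing $(X,J)$.

Call jointly Gaussian standard vectors *$\rho$-correlated* if their cross-covariance is $\rho I$.

**Lemma 5.** Let $z,z'$ be $\rho$-correlated, with $0\le\rho\le1$. Independently of them, let $(g_h,g_h')$, $h\le H$, be independent $\rho_h$-correlated pairs with $\rho\le\rho_h\le1$. Define $\bar L'$ from the $g_h'$. Then

$$
\mathbb E(\bar L(z)-\bar L'(z'))^2\le\frac{2ad(1-\rho^2)}{\sqrt H},\qquad\mathbb E(\bar L(z)-1)^8\le\frac{a^2}{40H}.\tag{14}
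$$

*Proof.* Mehler's formula gives $\mathbb E[L(z,g_h)L(z',g_h')]=(1-a\rho\rho_h)^{-d}$. Given $z,z'$, the differences $L(z,g_h)-L(z',g_h')$ are independent and centered. The first expectation is therefore at most

$$
\frac2H\big[(1-a)^{-d}-(1-a\rho^2)^{-d}\big]\le\frac{2ad(1-\rho^2)}H(1-a)^{-d-1}.
$$

The last factor is at most $e^{4ad}\le\sqrt H$.

Gaussian hypercontractivity [13] says that multiplying each degree-$j$ Hermite component by $7^{-j/2}$ is a contraction from $L^2$ to $L^8$. Applied on $\mathbb R^{2d}$, it gives

$$
\|L-1\|_8^2\le(1-49a)^{-d}-1\le98ad\,e^{98ad}.
$$

The Marcinkiewicz–Zygmund inequality, conditionally on $z$, then yields

$$
\mathbb E(\bar L-1)^8\le C\Big(\frac{ad\,e^{98ad}}H\Big)^4=\frac{a^2}H\cdot C\Big(\frac dH\Big)^2\cdot\frac{(ad)^2e^{392ad}}H\le\frac{a^2}{40H}.\qquad∎
$$

Write $\mathbb E_z$ for expectation over $z\sim N(0,I_d)$ alone. Call the codebook *good* if

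$$
\mathbb E_z(\bar L-1)^8\le\frac{a^2}H\qquad\text{and}\qquad\Big\|\frac1H\sum_hg_hg_h^\top-I\Big\|+\Big\|\frac1H\sum_hg_h\Big\|\le C\sqrt{\frac dH}.
$$

By (14), Markov's inequality and the Gaussian singular value bounds of Section 2.2, this has probability at least $19/20$ for a suitable absolute $C$.

**Lemma 6.** For a good codebook, $\lambda I\preceq\Lambda\preceq\kappa\lambda I$. Moreover, $m$ has a continuous version, and $(S_{K'})$ holds for all $K'\ge K$.

*Proof.* Put $\pi_h=\mathbb P(J=h)$ and $\bar z_h=\mathbb E[Z\mid J=h]$, so that $\Lambda=\sum_{h\ge0}\pi_h\bar z_h\bar z_h^\top$.

Both $\bar Lw=(\bar L-2)_+$ and its square are at most $(\bar L-1)^8$. Hence $\mathbb E_z[L_hw]\le H\,\mathbb E_z[\bar Lw]\le a^2$. For $h\ge1$, it follows that

$$
\frac{1-a^2}{4H}\le\pi_h\le\frac1{4H},\qquad\pi_h\bar z_h=\frac{\sqrt a\,g_h-e_h}{4H},\qquad\text{where }e_h=\mathbb E_z[zL_hw].
$$

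For a unit vector $v$, Jensen's inequality and Cauchy–Schwarz give

$$
\frac1H\sum_h(v^\top e_h)^2\le\mathbb E_z[(v^\top z)^2\bar Lw]\le a\sqrt{3/H}.
$$

Consequently, uniformly as $a+d/H\to0$,

$$
\Big\|\sum_{h\ge1}\pi_h\bar z_h\bar z_h^\top-\frac a4I\Big\|=o(a),\qquad\|\pi_0\bar z_0\|=\Big\|\sum_{h\ge1}\pi_h\bar z_h\Big\|=o(\sqrt a).
$$

Since $\pi_0\ge1/2$ and $a/4=(1+\kappa)\lambda/2$, the eigenvalue bounds follow.

The curve $m$ equals $\bar z_h$ on the block $[2h,2h+1]$. We may interpolate it linearly between blocks and extend it by constants outside them.

Every block has mass at least $1/(5H)$, which exceeds $(1+\gamma)/K'$. An interval of a balanced $K'$-partition therefore meets at most two blocks. If it meets blocks $h$ and $h+1$, the conditional covariance of $m(Y)$ on it is at most $\frac12(\bar z_h\bar z_h^\top+\bar z_{h+1}\bar z_{h+1}^\top)$. At most one interval does so for each $h$, and all other intervals contribute zero. The sum of the conditional covariances is thus at most $\sum_h\bar z_h\bar z_h^\top\preceq5H\Lambda\preceq K'\Lambda/\tau$. ∎

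### 3.2 The information in the sample

Fix $0<\theta^2\le1/2$ and put $\rho=\sqrt{1-\theta^2}$. For a $(p-d)\times d$ matrix $U$ with orthonormal columns, let

$$
V=\begin{pmatrix}\rho I_d\\ \theta U\end{pmatrix},\qquad V_0=\begin{pmatrix}I_d\\0\end{pmatrix}.
$$

For $X\sim N(0,I_p)$, the vectors $z=V^\top X$ and $z'=V_0^\top X$ are $\rho$-correlated. Let $\mathbb P_U$ be the law of $(X_i,J_i)_{i\le n}$ when $B=V$, averaged over one random codebook shared by all observations.

**Lemma 7.** There are laws $\widetilde{\mathbb P}_U$, and a law $\mathbb Q$ not depending on $U$, such that

$$
\operatorname{TV}(\mathbb P_U,\widetilde{\mathbb P}_U)\le\frac1{20},\qquad\operatorname{KL}(\widetilde{\mathbb P}_U\|\mathbb Q)\le Cd\theta^2(1+1/\psi).
$$

*Proof.* **Case 1: $na\ge H$.** Take $\widetilde{\mathbb P}_U=\mathbb P_U$, and let $\mathbb Q$ be the corresponding law with $B=V_0$. Write $\operatorname{kl}(x,y)=x\log(x/y)-x+y$. By convexity,

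$$
\operatorname{KL}(\mathbb P_U\|\mathbb Q)\le n\,\mathbb E\sum_{h\ge0}\operatorname{kl}(\varphi_h(z),\varphi_h(z')).
$$

The term $h=0$ is at most $2(\varphi_0(z)-\varphi_0(z'))^2\le(\bar L(z)-\bar L(z'))^2$. By (14), its mean is at most $2ad\theta^2$.

For probability vectors $\sigma,\sigma'$ and positive numbers $x,y$,

$$
\sum_h\operatorname{kl}(x\sigma_h,y\sigma_h')=\operatorname{kl}(x,y)+x\operatorname{KL}(\sigma\|\sigma').
$$

Neither term on the right increases when $x,y$ are replaced by $x\wedge\frac12$ and $y\wedge\frac12$. This truncation of the total mass turns $(L_h/(4H))_{h\ge1}$ into $(\varphi_h)_{h\ge1}$. Hence

$$
\mathbb E\sum_{h\ge1}\operatorname{kl}(\varphi_h(z),\varphi_h(z'))\le\frac14\,\mathbb E\operatorname{kl}(L(z,g_1),L(z',g_1))=\frac{a\,\mathbb E\|z-z'\|^2}{8(1-a)}\le ad\theta^2 .
$$

The equality holds because $L(z,\cdot)$ is the relative density of $N(\sqrt a\,z,(1-a)I)$. The total divergence is at most $3nad\theta^2\le Cd\theta^2/\psi$.

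**Case 2: $na<H$.** Define $\widetilde{\mathbb P}_U$ by drawing a codebook and then drawing the observations independently as follows. Densities are relative to $N(0,I_p)$.

- Each label $h\ge1$ has probability $1/(4H)$. Given this label, $X$ has density $L_h(V^\top x)$.
- Label $0$ has probability $3/4$. Given this label, $X$ has density $\varphi_0(V^\top x)/\pi_0$.

For one observation and a fixed codebook, the total variation distance from the true law is $\frac14\mathbb E_z(\bar L-2)_+$. By (14), $\operatorname{TV}(\mathbb P_U,\widetilde{\mathbb P}_U)\le na^2/(160H)\le1/20$.

The labels are now independent of the codebook, and their law does not depend on $U$. Give them the same law under $\mathbb Q$, and condition on them. Let $n_h$ be the number of labels equal to $h$. We define the rest of $\mathbb Q$ in two stages.

*Nonzero labels.* After averaging over the codebook, the groups of covariates with labels $h=1,\dots,H$ are independent. Group $h$ is centered Gaussian with covariance

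$$
I+a(\mathbf 1\mathbf 1^\top-I_{n_h})\otimes VV^\top .
$$

Under $\mathbb Q$, use the same law with $V_0$ in place of $V$. For $x>-1$, direct calculation gives

$$
\operatorname{KL}\big(N(0,I+xVV^\top)\,\|\,N(0,I+xV_0V_0^\top)\big)=\frac{x^2d\theta^2}{2(1+x)}.
$$

For a nonempty group, the eigenvalues of $a(\mathbf 1\mathbf 1^\top-I_{n_h})$ are $a(n_h-1)$ once and $-a$ with multiplicity $n_h-1$. This stage therefore contributes at most

$$
a^2d\theta^2\,\mathbb E\sum_{h\ge1}n_h(n_h-1)\le d\theta^2(na)^2/H.\tag{15}
$$

*Label zero.* For $h\ge1$ with $n_h\ge1$, let $S_h$ be the sum of the covariates in group $h$. Under $\widetilde{\mathbb P}_U$, its covariance is $n_h(I+x_hVV^\top)$, where $x_h=a(n_h-1)$. Thus

$$
u_h=\frac{V^\top S_h}{\sqrt{n_h(1+x_h)}},\qquad u_h'=\frac{V_0^\top S_h}{\sqrt{n_h(1+\rho^2x_h)}}
$$

are standard Gaussian, with correlation $\rho\sqrt{(1+x_h)/(1+\rho^2x_h)}\ge\rho$.

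Within group $h$, the statistic $u_h$ is sufficient for $g_h$. Gaussian conditioning gives

$$
g_h=t_hu_h+\sqrt{1-t_h^2}\;\xi_h .
$$

Here $t_h\in[0,1)$ depends only on $(a,n_h)$. The $\xi_h$ are independent standard Gaussian vectors, independent of all groups with nonzero labels. For an empty group, take $t_h=0$. Define

$$
g_h'=t_hu_h'+\sqrt{1-t_h^2}\;\xi_h .
$$

Under $\mathbb Q$, draw independent standard Gaussian $\xi_h$ and form the codebook $g'$ by this formula. Then draw the covariates with label $0$ independently from the density $\varphi_0'(V_0^\top x)/\pi_0'$ associated with $g'$. This rule does not involve $U$.

Under $\widetilde{\mathbb P}_U$, the pairs $(g_h,g_h')$ are independent, standard Gaussian, and have correlation at least $\rho$. Lemma 5 therefore applies to them.

Since $\varphi_0,\varphi_0'\in[1/2,1]$, the inequality $\operatorname{KL}\le\chi^2$ bounds the divergence between the two label-zero densities by

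$$
C\,\mathbb E_{z,z'}(\varphi_0(z)-\varphi_0'(z'))^2\le C\,\mathbb E_{z,z'}(\bar L(z)-\bar L'(z'))^2 .
$$

Adjoin the $\xi_h$ to the data, which can only increase the divergence, and apply the chain rule. By (14), this stage contributes at most

$$
Cd\theta^2\,\frac{na}{\sqrt H}\le Cd\theta^2\Big(1+\frac{(na)^2}H\Big).
$$

Adding (15) proves the lemma. ∎

### 3.3 A prior on sparse subspaces

Let $r=\lfloor k/d\rfloor-1\ge1$ and $k'=rd$, so that $k/3\le k'\le k-d$. Stack independent Haar orthogonal $d\times d$ matrices $O_1,\dots,O_r$, and multiply the resulting $k'\times d$ matrix by $r^{-1/2}$.

Among the $p-d$ available row positions, fix $k'$ disjoint groups of size

$$
\omega=\lfloor(p-d)/k'\rfloor\ge p/(2k).
$$

Independently for each $j$, place row $j$ at a uniformly random position in group $j$. Fill all other positions with zeros. The resulting matrix $U$ has orthonormal columns. Set

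$$
\theta^2=c_2\,(1\wedge N\psi/d),
$$

where $c_2\le1/3$ will be chosen small.

The corresponding matrix $V$ satisfies the sparsity condition. It has at most $k$ nonzero rows, each of norm at most one, which suffices if $k=s$. If $k>s$, then $q>0$ and (1) holds. In that case, all but $d$ rows have squared norm at most

$$
\theta^2/r\le N\psi/k\le(s/k)^{2/q},
$$

which again suffices.

**Lemma 8.** There is $\beta\le1/2$ with $\log(1/\beta)\ge cN$ such that, for every fixed matrix $A$,

$$
\mathbb P\big(\|A-VV^\top\|_F^2\le d\theta^2/4\big)\le\beta .
$$

*Proof.* Suppose the event is nonempty, and fix $U'$ in it, with associated matrix $V'$. The off-diagonal blocks give

$$
\|VV^\top-V'V'^\top\|_F^2\ge2\rho^2\theta^2\|U-U'\|_F^2\ge\theta^2\|U-U'\|_F^2 .
$$

Every $U$ in the event therefore satisfies $\langle U,U'\rangle\ge d/2$. We bound the probability of this inequality in three ways.

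First, it is at most $1/2$, because $U$ and $-U$ have the same law.

Second, each shared row position contributes at most $1/r$ to $\langle U,U'\rangle$. At least $k'/2$ positions must therefore agree. This has probability at most $2^{k'}\omega^{-k'/2}$.

Third, write a standard Gaussian $d\times d$ matrix as $G=O|G|$. Then $O$ is Haar and independent of $|G|$, and $\mathbb E|G|=\chi I$ for a scalar $\chi$. Hölder's inequality, with $\mathbb E\operatorname{tr}|G|^2=d^2$ and $\mathbb E\operatorname{tr}|G|^4\le3d^3$, gives $\chi^2\ge d/3$. By Jensen's inequality, for any fixed $A'$,

$$
\mathbb Ee^{\langle A',O\rangle}\le\mathbb Ee^{\langle A',G\rangle/\chi}\le e^{3\|A'\|_F^2/(2d)}.
$$

Given the positions, $r\langle U,U'\rangle=\sum_i\langle A_i,O_i\rangle$ for fixed matrices with $\|A_i\|_F^2\le d$. Chernoff's bound gives probability at most $e^{-rd^2/24}$.

Take $\beta=\min\{1/2,\ (4/\omega)^{k'/2},\ e^{-k'd/24}\}$. The last term gives $\log(1/\beta)\ge ckd$. When $p/k\ge64$, the middle term gives $\log(1/\beta)\ge ck\log(ep/k)$. Together these give $\log(1/\beta)\ge cN$. ∎

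### 3.4 Proof of Theorem 1(b)

Fix an estimator $\widehat P$ and draw $U$ from the prior. Let

$$
\mathcal A=\{\|\widehat P-VV^\top\|_F^2\le d\theta^2/4\}.
$$

If the data are drawn from $\mathbb Q$, they are independent of $U$, so $\mathcal A$ has probability at most $\beta$.

Suppose $\mathcal A$ had probability at least $3/4$ when the data are drawn from $\widetilde{\mathbb P}_U$. Since $\beta\le1/2$, the data-processing inequality would give

$$
\mathbb E_U\operatorname{KL}(\widetilde{\mathbb P}_U\|\mathbb Q)\ge\frac34\log\frac3{4\beta}+\frac14\log\frac1{4(1-\beta)}\ge c\log\frac1\beta\ge c'N.
$$

By Lemma 7, the left side is at most $Cc_2(d+N)\le2Cc_2N$. This is a contradiction when $c_2$ is small.

Under the true joint law, the probability that $\mathcal A$ fails and the codebook is good is therefore at least $\frac14-\frac1{20}-\frac1{20}=\frac3{20}$. By Lemma 6 and Section 3.3, every pair consisting of a good codebook and a matrix $U$ from the prior defines a model in the subclass of (b). The maximum risk over that subclass is thus at least

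$$
\frac3{80}\,d\theta^2=\frac{3c_2}{80}\,(d\wedge N\psi).\qquad∎
$$

## 4. The remaining proofs

**Proof of Theorem 1(c).** Take the partition into $K$ intervals of equal mass. Then $\sum_h\mu_h=0$, so (2) forces $d\le K-1$. By Jensen's inequality,

$$
e^{\|\mu_h\|^2}\le\mathbb E[e^{\mu_h^\top Z}\mid Y\in I_h]\le Ke^{\|\mu_h\|^2/2},
$$

so $\|\mu_h\|^2\le2\log K$. Taking traces in (2) gives $c_*d\lambda\le2\log K$. Also $\lambda\le1$. ∎

**Proof of Corollary 2.** If $n<CK\log(eK)$, then $n\lambda\le C'\log^2(eK)\le C''d$. Since $N\ge d^2$, this gives $N\psi\gtrsim d$, and the upper bound is trivial. Hence $\mathcal R\asymp d\wedge N\psi$ for all $n$.

If $n\lambda\le d$, this rate and the rate in the corollary both equal $d$. If $n\lambda>d$, then $\psi\asymp1/(n\lambda)$. The proofs of (a) and (b) are unchanged, apart from constants, when $\psi$ is replaced by a comparable quantity, including in (1). ∎

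**Proof of Proposition 3.** We may assume $\mathbb EF(Z)=0$. Write $F=F(Z)$. The Poincaré inequality and Gaussian concentration give $\mathbb EF^2\le L^2$ and $\mathbb EF^{2j}\le2\,j!\,(2L^2)^j$.

Choose a unit vector $v\in\mathbb R^d$ orthogonal to the $d-1$ vectors $\mathbb E[ZF^j]$, $1\le j<d$. The density of $Y$ relative to $N(0,1)$ is

$$
r(y)=\mathbb Ee^{yF-F^2/2}\ge e^{-L^2/2},
$$

by Jensen's inequality. The Hermite generating function gives

$$
r(y)\,v^\top m(y)=\sum_{j\ge d}\frac{\mathbb E[(v^\top Z)F^j]}{\sqrt{j!}}\,\mathsf h_j(y).
$$

The series converges in Gaussian $L^2$ because $\mathbb Ee^{F^2}<\infty$. By Parseval's identity and Cauchy–Schwarz,

$$
v^\top\Lambda v\le e^{L^2/2}\sum_{j\ge d}\frac{\mathbb EF^{2j}}{j!}\le2e^{1/8}\sum_{j\ge d}(2L^2)^j\le5(2L^2)^d.\qquad∎
$$
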